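# Determinization and One-Way Definability for Transducers of Nested Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** A visibly pushdown transducer translates a serialized tree in one pass, using its stack to match opening and closing tags. Some functions computed by such transducers need nondeterminism, and it has been an open problem whether one can decide which ones do. We show that it is decidable in polynomial time whether a visibly pushdown transducer is equivalent to a deterministic one. We also show that it is decidable whether an MSO definable function from nested words to words can be computed by a visibly pushdown transducer at all. In both cases the transducer can be constructed when it exists. Consequently, it is decidable whether a total deterministic macro tree transducer can be replaced by a deterministic visibly pushdown transducer on serialized trees.

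## 1 Introduction

A *visibly pushdown transducer* (vpt) reads a well-nested word from left to right. It pushes one stack symbol at every opening tag, pops one at every closing tag, and may write output at every step. Vpts model the streaming transformation of XML documents and program traces [11, 13]. A deterministic vpt with final outputs is called *sequential*. It needs no output buffer, and its only unbounded memory is the stack.

As an example, let $c$ be an opening tag, $r$ a closing tag, and $1,2$ leaves. Consider the functions

$$f_{\rm ex}(c^n1r^n)=a^n,\qquad f_{\rm ex}(c^n2r^n)=b^n,$$

$$f_k(c^n1r^n)=a^{2n}b^n,\qquad f_k(c^n2r^n)=a^{kn}.$$

Each is computed by a vpt that guesses the leaf. The function $f_{\rm ex}$ is sequential, because its output can be postponed to the closing tags. The function $f_3$ is sequential too: write $aa$ on every $c$, and then $b$ or $a$ on every $r$. But $f_1$ is not sequential. How can such cases be told apart? And if a transformation is given in a richer formalism, which can copy and reorder subtrees, can we still find out whether a sequential vpt computes it?

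We answer both questions. The first is stated as an open problem by Filiot, Gauwin, Reynier and Servais [11].

Our method is that of Engelfriet, Maneth and Seidl [9] for top-down tree transducers. They compare the outputs that belong to different continuations of the same partial input, and remove the common prefix. A machine without look-ahead must keep the remaining *differences* in its states. So there are finitely many differences, they determine the machine, and they can be analysed by pumping.

For vpts this cannot be taken literally: after $c^n$, the function $f_{\rm ex}$ has the differences $a^n$ and $b^n$. We identify the places where the principle does hold. Call a language *thin* if all its words stay within bounded distance of one infinite word, and *thick* otherwise. We show that wherever the possible outputs for the current subtree form a thick language, the difference between the given vpt and any equivalent sequential vpt is determined by their finite controls. These places dictate, up to a constant, how much output must have been written. We extend this to a canonical timing of the output on all prefixes. That gives five conditions which characterize sequentiality. Our first main result (Theorem 15) is that sequentiality is decidable in polynomial time.

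Our second main result (Theorem 20) is that it is decidable whether a function definable in monadic second-order logic (MSO) is computed by a vpt, or by a sequential vpt. Here the differences are output letters that are out of place with respect to the input order. As in [9], we compute a bound such that any larger difference can be pumped and rules out the desired transducer. If the bound is respected, the misplaced letters can be moved along the input tree by a finite control.

Sections 2 and 3 fix terminology. Section 4 introduces the five conditions and proves that they are necessary. Section 5 proves that they are sufficient, and Section 6 shows how to test them. Sections 7 and 8 prove the second main result.

**Related Work.** For finite-state transducers, sequentiality was characterized by Choffrut [5] and is decidable in polynomial time [20]. For vpts, functionality and the equivalence of functional transducers are decidable [13]. The closest work is [11], which gives two twinning properties, both decidable in coNP. They characterize evaluation in memory bounded by the height, and by the current height, of the input. They are necessary for sequentiality but not sufficient, and they hold for all the examples above. Deterministic vpts with look-ahead compute exactly the functions of vpts [14], so our first result also decides look-ahead removal for vpts. Vpts appear in [9] only as related work.

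One-way definability is known to be decidable for two-way transducers on ordinary words [3, 10]. We know of no such result for the two-way vpts of [6], or for MSO transductions of nested words. The principle that inverted output must be periodic comes from [3, 10], and the division of the output into periodic blocks follows [3, 12]. Thin languages generalize the quasi-periodic languages used for tree-to-word transducers [4, 15]. Lemma 13 extends the test set method of Plandowski [18], using matrix representations as in [19].

## 2 Preliminaries

Let $\Delta$ be a nonempty output alphabet. For a word $y$ and a finite or infinite word $z$, their longest common prefix is $y\wedge z$. The *difference word* $\mathrm{diff}(y,z)$ is defined by $y=(y\wedge z)\,\mathrm{diff}(y,z)$. Note that
$$|\mathrm{diff}(x,z)|\le|\mathrm{diff}(x,y)|+|\mathrm{diff}(y,z)|.$$

We view $\Delta^*$ as a subset of the free group over $\Delta$. The element $y^{-1}z$ has the reduced form $\mathrm{diff}(y,z)^{-1}\mathrm{diff}(z,y)$, so it records both differences. We use two standard facts.

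- (F1) The elements that commute with a given nontrivial element of a free group form a cyclic group.
- (F2) For $s,s'\in\Delta^*$ and $p,p'\in\Delta^+$, we have $sp^\omega=s'p'^\omega$ if and only if $sps^{-1}$ and $s'p's'^{-1}$ commute.

The input alphabet consists of *calls* and *returns*. A *hedge*, or well-nested word, is either $\varepsilon$ or $c\,h\,r\,h'$, with a call $c$, a return $r$, and hedges $h,h'$. Internal letters, like $1$ and $2$ above, abbreviate a call followed by a return. This does not affect our problems.

Every prefix $u$ of a hedge has a unique factorization
$$u=h_0c_1h_1\cdots c_nh_n \tag{1}$$
into hedges $h_i$ and calls $c_i$. An *opening* is a prefix that is empty or ends with a call. The *pending openings* of $u$ are $u_0=\varepsilon$ and $u_i=h_0c_1\cdots h_{i-1}c_i$ for $1\le i\le n$. We keep this notation throughout.

A hedge is also a binary tree: $\varepsilon$ is a leaf, and $chrh'$ is a node labeled $(c,r)$ with left subtree $h$ and right subtree $h'$. A set of hedges is MSO definable, as a set of such trees, if and only if it is accepted by a visibly pushdown automaton (vpa). The vpa can be taken deterministic, and the conversions are effective [2].

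## 3 Visibly Pushdown Transducers

A *vpt* has finitely many states, stack symbols and transitions, a set of initial states, and a set of final states. A transition reads a call and pushes one symbol, or reads a return and pops one symbol. It also changes the state and writes a word of $\Delta^*$. Each final state has a *final output* word. An accepting computation reads a hedge from an initial to a final state. Its output is the concatenation of the words written, followed by the final output. A vpa is a vpt without outputs.

A vpt is *functional* if each input has at most one output. It is *sequential* if it has one initial state and at most one transition applies to each configuration and letter. A function is sequential if a sequential vpt computes it. Functionality is decidable in polynomial time, and equivalence of functional vpts is decidable [13].

Enclosing all inputs in a new call and a new return does not affect sequentiality, and lets us move the final outputs to that return. With pairs of states as nonterminals, a vpt then becomes, in polynomial time, a grammar with rules
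$$X\to\varepsilon \qquad\text{and}\qquad X\to(c/\alpha)\,Y\,(r/\beta)\,Z .$$
Here $\alpha$ and $\beta$ are the words written on $c$ and $r$.

**Convention.** In Sections 3–6, $T$ is a functional vpt in this form, computing a nonempty function $f$. Every nonterminal is useful, and the start symbol $S$ occurs in no right-hand side.

A complete derivation $\sigma$ from $X$ has an input hedge and an output $\mathrm{out}(\sigma)$. These outputs form the context-free language $L(X)$. We say that $\sigma$ goes *through* each prefix of its input. If it goes through $xx'$, then $\sigma(x)$ is the word written on $x$, and $\sigma(x,x')$ is the word written on the following factor $x'$. For a sequential vpt $D$ we use $D(x)$ and $D(x,x')$ in the same way.

For an opening $x$ we define a nonterminal $\sigma[x]$. It is $X$ if $x=\varepsilon$. Otherwise it is the nonterminal $Y$ of the rule that generates the last letter of $x$. The hedge derived from it is the *content* of $x$ in $\sigma$. A *run* is a derivation from $S$. In a run $\rho$, the derivation of the content of $u$ may be replaced by any derivation from $\rho[u]$.

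We write $O(1)$ for quantities whose absolute value is bounded by a constant that depends only on the transducers under discussion.

**Lemma 1.** *Let $D$ be a sequential vpt for $f$. For every opening $u$, hedge $h$, and run $\rho$ through $uh$, we have $|\rho(u,h)|=|D(u,h)|+O(1)$.*

*Proof.* The factor $h$ is generated by a partial derivation $\rho[u]\Rightarrow^*hZ$. Classify its occurrence by $\rho[u]$, $Z$, and the states of $D$ before and after $h$. An occurrence can replace another one of the same class in both transducers, leaving the rest of both computations unchanged. The two total outputs have equal length before and after the replacement. Hence $|\rho(u,h)|-|D(u,h)|$ depends only on the class. ∎

## 4 Difference Words

A language $L\subseteq\Delta^*$ is *thin* if there is $\xi\in\Delta^\omega$ such that $\{\mathrm{diff}(y,\xi)\mid y\in L\}$ is finite. Finite languages are thin. If $L$ is thin and infinite, then $\xi$ is unique, and we denote it by $\mathrm{ray}(L)$.

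**Lemma 2.**
1. *The ray of an infinite thin context-free language is ultimately periodic.*
2. *If $L$ is thin and $yL't\subseteq L$ for words $y,t$, then $L'$ is thin. If moreover $L'$ is infinite, then $\mathrm{ray}(L)=y\,\mathrm{ray}(L')$.*
3. *If $L\subseteq\Delta^*$ is contained in $\{g^ny\mid n\in\mathbb Z,\ y\in F\}$ for a group element $g$ and a finite set $F$, then $L$ is thin.*

*Proof.* (1) The pumping lemma gives a sequence of distinct words of the language that converges to an ultimately periodic word. This limit is the ray.

(2) If $L'$ is infinite, then $y$ is a prefix of $\mathrm{ray}(L)$, and the rest of that ray witnesses that $L'$ is thin.

(3) We may assume $g\ne1$. Write $g=sps^{-1}$ in reduced form, with $p$ cyclically reduced. Apart from a suffix of bounded length, the reduced form of $g^ny$ is a prefix of $sp^\omega$ or of $s(p^{-1})^\omega$. At most one of these infinite words is free of inverse letters. One that contains an inverse letter accounts for only finitely many elements of $L$. ∎

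A nonterminal $X$ is *thick* if $X=S$ or $L(X)$ is not thin. Otherwise it is *thin*. We abbreviate $\mathrm{ray}(L(X))$ to $\mathrm{ray}(X)$. A derivation $\sigma$ is *thick at* a prefix $u$, factorized as in (1), if $\sigma[u_n]$ is thick. By Lemma 2(2), it is then thick at every $u_i$ and every $u_ih_i$.

The next lemma corresponds to the aheadness mapping of [9].

**Lemma 3.** *Let $D$ be a sequential vpt for $f$. If a run $\rho$ is thick at an opening $u$, then $D(u)^{-1}\rho(u)$ is determined by $\rho[u]$ and the state of $D$ after $u$. Consequently, $D(u)^{-1}\rho(u)$ has bounded length at all prefixes $u$ at which $\rho$ is thick.*

*Proof.* The first claim is trivial for $u=\varepsilon$. Suppose that it fails for a thick $X\neq S$ and a state $q$. Then there are runs $\rho_1,\rho_2$ and openings $v_1,v_2$ such that $\rho_i[v_i]=X$, the state of $D$ after $v_i$ is $q$, and the elements $\delta_i=D(v_i)^{-1}\rho_i(v_i)$ are distinct.

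Let $\sigma$ be a derivation from $X$. Starting in $q$, the transducer $D$ reads the input of $\sigma$, writes a word $d(\sigma)$, and reaches a state $e(\sigma)$. Substituting $\sigma$ into $\rho_i$ and comparing total outputs gives
$$\delta_i\,\mathrm{out}(\sigma)\,t_i=d(\sigma)\,t_{i,e(\sigma)},$$
where $t_i$ and $t_{i,e(\sigma)}$ are the remaining outputs of $T$ and $D$. So $d(\sigma)^{-1}\delta_i\,\mathrm{out}(\sigma)$ depends only on $i$ and $e(\sigma)$.

Now let $e(\sigma)=e(\tau)$, and put $g=\mathrm{out}(\sigma)\,\mathrm{out}(\tau)^{-1}$. Then
$$\delta_1g\delta_1^{-1}=d(\sigma)d(\tau)^{-1}=\delta_2g\delta_2^{-1}.$$
Thus $g$ commutes with $\delta_2^{-1}\delta_1\ne1$. By (F1), all these elements $g$ lie in one cyclic group. Choose one $\tau$ for each value of $e$. Lemma 2(3) now shows that $L(X)$ is thin, a contradiction.

For the second claim, the first claim and Lemma 1 give $|\rho(u)|=|D(u)|+O(1)$. Both words are prefixes of $\mathrm{out}(\rho)$. ∎

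We now derive conditions that refer to $T$ alone. Let $P=(X,X')$ be a pair of nonterminals. The set $R(P)$ consists of all pairs $(\rho(u),\rho'(u))$, where $\rho,\rho'$ are runs through an opening $u$ with $\rho[u]=X$ and $\rho'[u]=X'$. Letting $\sigma,\sigma'$ range over derivations from $X,X'$ through a common prefix $x$, we put
$$H(P)=\{(\sigma(x),\sigma'(x))\mid x\text{ is a hedge}\},$$
$$J(P)=\{(\sigma(x),\mathrm{out}(\sigma'))\mid \sigma\text{ is thick at }x\}.$$
Let $J_1(P)$ be the set of first components of $J(P)$.

**Definition 4.** $T$ has *bounded differences* if the following hold for every $P=(X,X')$ with $R(P)\neq\emptyset$.

- (D1) The numbers $|z|-|z'|$ with $(z,z')\in H(P)$ are bounded above.
- (D2) The numbers $|z|-|z'|$ with $(z,z')\in J(P)$ are bounded above.
- (D3) If $X$ and $X'$ are thick, then $\{(yz)^{-1}y'z'\mid (y,y')\in R(P),\ (z,z')\in H(P)\}$ is finite.
- (D4) If $X$ is thick, $X'$ is thin, and $J_1(P)$ is infinite, then $J_1(P)$ is thin and $y\,\mathrm{ray}(J_1(P))=y'\,\mathrm{ray}(X')$ for all $(y,y')\in R(P)$.
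- (D5) If $X$ and $X'$ are thin and $H(P)$ is infinite, then $y\,\mathrm{ray}(X)=y'\,\mathrm{ray}(X')$ for all $(y,y')\in R(P)$.

By symmetry, (D1) also gives a lower bound. Conditions (D1) and (D2) ensure that the languages whose rays occur in (D4) and (D5) are infinite.

**Example 5.** Take vpts for the functions of the Introduction in which $X_i$ derives the inputs $c^n\,i\,r^n$, and let $P=(X_1,X_2)$.

For $f_{\rm ex}$, both $L(X_1)=a^*$ and $L(X_2)=b^*$ are thin. Their rays differ, but (D5) does not apply, because $H(P)=\{(\varepsilon,\varepsilon)\}$.

For $f_k$, the language $L(X_1)=\{a^{2n}b^n\mid n\ge0\}$ is not thin, and $J(P)$ contains all pairs $(a^{2n},a^{kn})$. So (D2) fails for $k=1$. ∎

**Lemma 6.** *If $f$ is sequential, then $T$ has bounded differences.*

*Proof.* Let $D$ be a sequential vpt for $f$. Condition (D1) follows from Lemma 1, and (D3) from Lemma 3, by comparing both runs with $D$.

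For the other conditions, fix runs $\rho,\rho'$ and an opening $u$ that yield $(y,y')\in R(P)$. Let $t,t'$ be their outputs after the contents of $u$. We substitute derivations $\sigma,\sigma'$ through a common prefix $x$ for these contents. Then $D(ux)$ is a prefix of both $y\,\mathrm{out}(\sigma)\,t$ and $y'\,\mathrm{out}(\sigma')\,t'$.

(D2) Let $\sigma$ be thick at $x$, and let $h'$ be the input of $\sigma'$. Lemma 3, applied at $u$ and at $ux$, and Lemma 1 give
$$|\sigma(x)|\le|D(u,x)|+O(1)\le|D(u,h')|+O(1)\le|\mathrm{out}(\sigma')|+O(1).$$

(D4) Put $\xi'=y'\,\mathrm{ray}(X')$. Since $X'$ is thin and $t'$ is fixed, $\mathrm{diff}(D(ux),\xi')$ has bounded length. If $\sigma$ is thick at $x$, then so has $\mathrm{diff}(y\sigma(x),D(ux))$, by Lemma 3. Hence $yJ_1(P)$ is thin with ray $\xi'$, and Lemma 2(2) applies.

(D5) Now $D(ux)$ has a bounded difference with both $y\,\mathrm{ray}(X)$ and $y'\,\mathrm{ray}(X')$. Since $H(P)$ is infinite, $D(ux)$ can be arbitrarily long, by Lemma 1. So the two infinite words are equal. ∎

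## 5 A Normal Form for the Timing of Output

In this section $T$ has bounded differences. We first specify how many letters should have been written after each prefix. Then we show that a sequential vpt can write them. All prefixes considered are prefixes of words in the domain of $f$.

For an opening $v$ and a hedge $h$, let $m(v,h)$ be the least value of $|\rho(v,h)|$ over all runs through $vh$. Let $C$ bound the lengths of all words that occur in the finite sets among the $H(P)$, and put
$$\nu(v,h)=\max\{0,\ m(v,h)-C\}.$$
An opening $v$ is *pinned* if some run is thick at $v$. In that case, $\mu(v)$ is the least value of $|\rho(v)|$ over the runs that are thick at $v$.

The pinned pending openings of a prefix $u$ are $u_0,\dots,u_j$ for some $j=j(u)$. We define
$$\lambda(u)=\mu(u_j)+\sum_{i=j}^n\nu(u_i,h_i).$$
Thus we follow a thick run as deep as one exists. Below that depth, we count only output that every run writes on a completed hedge, and withhold up to $C$ letters per level.

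Clearly $\lambda(\varepsilon)=0$ and $\lambda\ge0$. For an opening $v$ and a hedge $h$ we have $\lambda(vh)=\lambda(v)+\nu(v,h)$. So (D1) and (D3) give
$$\lambda(vh)=\lambda(v)+|\rho(v,h)|+O(1)\quad\text{for every run }\rho\text{ through }vh, \tag{2}$$
$$\lambda(u)=|\rho(u)|+O(1)\quad\text{for every run }\rho\text{ that is thick at }u. \tag{3}$$

A function from prefixes to integers is *incremental* if there is a deterministic vpa with integers on its transitions whose sum along each prefix is the value of the function.

**Lemma 7.** *The function $\lambda$ is incremental.*

*Proof.* We combine the subset construction of [2] with residual weights as in [17]. After reading $vh$, where $v$ is the last pending opening, the state contains:

- the set $V$ of all $\rho[v]$ for runs $\rho$ through $v$;
- for each thick $X\in V$, the least $|\rho(v)|$ with $\rho[v]=X$, minus $\mu(v)$;
- for each $X\in V$ and each $Z$, the least output length of a partial derivation $X\Rightarrow^*hZ$, minus $m(v,h)$, or $\infty$ if there is none;
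- the number $\min\{m(v,h),C\}$, which equals $m(v,h)-\nu(v,h)$.

By (D1) and (D3), these data take finitely many values.

On a call $c$, the rules of $T$ determine the new set $V$. Its thick members arise only from thick members of the old set. So their entries, and $\mu(vhc)-\mu(v)-m(v,h)$, are obtained by additions and minima. This gives the increment of $\lambda$ when $vhc$ is pinned. Otherwise the increment is $0$. The automaton pushes $c$, the old state, and the increment.

On the return that completes $vhch'r$, the popped table, the current table and the rules determine the new table. They also determine $m(v,hch'r)-m(v,h)-m(vhc,h')$, and hence $\nu(v,hch'r)-\nu(v,h)-\nu(vhc,h')$. Subtracting the popped increment from the latter gives the new increment. ∎

**Lemma 8.** *If $u$ is a prefix of $u'$, then $\lambda(u)\le\lambda(u')+O(1)$.*

*Proof.* Let $v=u_i=u'_i$ be the longest opening that is pending in both. Let $h$ be the hedge that follows $v$ in the factorization (1) of $u'$. Then $u$ is a prefix of $vh$. We compare both values with $\lambda(vh)$.

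First we show $\lambda(vh)\le\lambda(u')+O(1)$. If $j(u')\le i$, this is immediate from the definition. Otherwise take a run $\rho$ that is thick at $u'_{j(u')}$. It is also thick at $vh$, so (3) gives
$$\lambda(vh)\le|\rho(u'_{j(u')})|+O(1)\le\lambda(u')+O(1).$$

Next we show $\lambda(u)\le\lambda(vh)+O(1)$. Let $\rho'$ be a run through $vh$. By (2), it suffices to prove
$$\lambda(u)-\lambda(v)\le|\rho'(v,h)|+O(1).$$
Put $j=j(u)$. If $j\le i$, the left side is $\sum_{l\ge i}\nu(u_l,h_l)$, and each term is at most $|\rho'(u_l,h_l)|$.

Let $j>i$, and let $e$ be the length of the output of $\rho'$ on the content of $u_j$. Then $\sum_{l\ge j}\nu(u_l,h_l)\le e$. Consider the derivation of the content of $v$ in $\rho'$. Replace two of its parts by derivations with shortest output: the content of $u_j$, and the part after $h$. The resulting run still goes through $u_j$. On the content of $v$ it writes $|\rho'(v,h)|-e+O(1)$ letters. Apply (D2) at $v$ to a run that is thick at $u_j$ and to this modified run. Using (3), we obtain
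$$\mu(u_j)-\mu(v)\le|\rho'(v,h)|-e+O(1).$$
Since $\lambda(v)=\mu(v)$, adding the two estimates proves the claim. ∎

The next lemma shows that almost all of the first $\lambda(u)$ output letters are known after reading $u$.

**Lemma 9.** *If $\rho$ and $\rho'$ are runs through $u$, then $|\mathrm{out}(\rho)\wedge\mathrm{out}(\rho')|\ge\lambda(u)-O(1)$.*

*Proof.* We start with a claim.

**Claim.** If $\tau,\tau'$ are runs through a prefix $v$ and $\tau$ is thick at $v$, then $\mathrm{diff}(\tau(v),\mathrm{out}(\tau'))$ has bounded length.

If $\tau'$ is thick at $v$ too, this follows from (D3). Otherwise let $v_i$ be the first pending opening of $v$ at which $\tau'$ is thin. Then $i\geq1$. Put $P=(\tau[v_i],\tau'[v_i])$, $y=\tau(v_i)$ and $y'=\tau'(v_i)$. Both runs are thick just before the last letter of $v_i$, so $y^{-1}y'$ has bounded length by (D3).

There is $(z,z')\in J(P)$ such that $\tau(v)=yz$ and $\mathrm{out}(\tau')$ begins with $y'z'$. If $J_1(P)$ is finite, we are done. Otherwise, by (D4), $yz$ and $y'z'$ have bounded differences with the same infinite word. Moreover $|yz|\le|y'z'|+O(1)$ by (D2). This proves the Claim.

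Now let $j=j(u)$. Put $l=j$ if both $\rho$ and $\rho'$ are thin at $u_j$, and $l=j+1$ otherwise. In the first case, apply the Claim at $u_j$ to a thick run and each of $\rho,\rho'$. In the second case, apply it at $u_jh_j$, where one of $\rho,\rho'$ is thick. By (3), both cases give
$$|\mathrm{out}(\rho)\wedge\mathrm{out}(\rho')|\ge\lambda(u)-\sum_{i=l}^n\nu(u_i,h_i)-O(1).$$

It remains to treat the case that $\nu(u_i,h_i)>0$ for some $i\ge l$. Both runs are thin at $u_i$. By the choice of $C$, the set $H(\rho[u_i],\rho'[u_i])$ is infinite. So (D5) gives an infinite word
$$\xi=\rho(u_i)\,\mathrm{ray}(\rho[u_i])=\rho'(u_i)\,\mathrm{ray}(\rho'[u_i]).$$

Let $v$ be the first pending opening of $u$ at which $\rho$ is thin. Let $h$ be its content in $\rho$, and $r$ the following return. By Lemma 2(2), $\xi=\rho(v)\,\mathrm{ray}(\rho[v])$. Hence $\mathrm{diff}(\rho(vhr),\xi)$ has bounded length. The run $\rho$ is thick at $vhr$, and $u$ is a prefix of $vhr$. So $|\rho(vhr)|\ge\lambda(u)-O(1)$, by (3) and Lemma 8.

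Thus $\mathrm{out}(\rho)$ agrees with $\xi$ on its first $\lambda(u)-O(1)$ letters. The same argument applies to $\rho'$. ∎

Finally we remove the bounded errors. For a constant $B$, put
$$\kappa(u)=\max\bigl(\{0\}\cup\{\lambda(v)-B\mid v\text{ is a prefix of }u\}\bigr).$$

**Lemma 10.** *For sufficiently large $B$, the function $\kappa$ is incremental and nondecreasing, $\kappa(\varepsilon)=0$, and for all runs $\rho,\rho'$ through $u$:*
1. *$\kappa(u)\le|\mathrm{out}(\rho)\wedge\mathrm{out}(\rho')|$;*
2. *if $\rho$ is thick at $u$, then $|\rho(u)|-\kappa(u)$ is nonnegative and bounded.*

*Proof.* By Lemma 8, the running maximum of $\lambda$ exceeds $\lambda$ by a bounded amount. The automaton of Lemma 7 can store this amount, and also the running maximum truncated at $B$. So $\kappa$ is incremental. Item 1 follows from Lemma 9, applied to all prefixes of $u$. Item 2 follows from (3) and Lemma 8. ∎

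For $w$ in the domain of $f$, we attach a *label* to each letter. The last letter of a prefix $ua$ is labeled by the factor of $f(w)$ at positions $\kappa(u)+1,\dots,\kappa(ua)$. The label of the last letter of $w$ also includes the rest of $f(w)$. Every run is thick at the end of its input, so all labels have bounded length. Let $W$ be the set of these labeled words.

**Lemma 11.** *The set $W$ is accepted by a vpa.*

*Proof.* The automaton guesses a run $\rho$. It checks that the labels, except the last, have the lengths prescribed by $\kappa$. It must also check that their concatenation is $\mathrm{out}(\rho)$.

Whenever $\rho$ is thick at the current prefix $u$, the automaton stores the word $\delta$ such that $\rho(u)$ is the concatenation of the labels read so far, followed by $\delta$. It rejects if no such word exists, and requires $\delta=\varepsilon$ at the end. By Lemma 10(2), the length of $\delta$ is bounded. The update is immediate for a letter before and after which $\rho$ is thick.

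The remaining letters form disjoint factors $chr$, where $\rho$ is thick before and after the factor and $h$ is derived from a thin nonterminal $X$. Let $\rho$ write $\alpha z\beta$ on this factor, with $z\in L(X)$, and let $t$ be the concatenation of its labels. The automaton guesses the next stored word $\delta'$ and has to verify
$$\delta\alpha z\beta=t\delta'. \tag{4}$$

By Lemma 2(1), there is an ultimately periodic $\xi$ that witnesses the thinness of $L(X)$. For a constant $k$, the left side of (4) lies in the regular language $E$ of all words formed by a prefix of $\delta\alpha\xi$ and at most $k$ further letters. Two words of $E$ are equal if they have the same length and the same last $k$ letters.

The lengths of the two sides of (4) differ by a bounded amount, by Lemma 10(2) and the check on the label lengths. So it suffices to compare these lengths modulo a large constant. The automaton does this, tests that $t\delta'\in E$, and compares the last $k$ letters. All three tests need only finite memory. ∎

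**Theorem 12.** *A functional vpt computes a sequential function if and only if it has bounded differences.*

*Proof.* One direction is Lemma 6. For the other, take a deterministic vpa for $W$. Extend its state by the set of states from which the current stack can be emptied by an accepting computation. This set is updated on a call and restored from the stack on a return. The automaton then knows whether the labeled prefix read so far extends to a word of $W$.

By Lemma 10(1), the labels on a prefix do not depend on its continuation. (The last letter causes no exception, since no input continues after the enclosing return.) Hence each input letter has at most one label that keeps the prefix extendable. The sequential vpt chooses this label, writes it, and simulates the vpa. It computes $f$. ∎

## 6 The Algorithm

A *context-free set of $k$-tuples* is a set $\{(g_1(w),\dots,g_k(w))\mid w\in L\}$, given by a context-free grammar for $L$ and morphisms $g_i$ into $\Delta^*$. We assume that all nonterminals are useful and that each right-hand side contains at most two of them. Such sets are closed under Cartesian product and componentwise concatenation, in polynomial time.

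### 6.1 Equations on Context-Free Sets

Send the $i$th letter of $\Delta$ to $a^iba^i$. Then send $a$ and $b$ to
$$\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
This embeds the free group over $\Delta$ into the free group over $\{a,b\}$, and that group into $SL_2(\mathbb Z)$. A word of $\Delta^*$ is sent to a nonnegative matrix of determinant $1$, whose eigenvalues are therefore positive reals.

A *straight-line program* is a grammar with exactly one derivation. It is decidable in polynomial time whether the word of a straight-line program is trivial in the free group over $\{a,b\}$ [16].

**Lemma 13.** *Fix a word $E$ over $k$ variables and their inverses. It is decidable in polynomial time whether all tuples of a given context-free set satisfy $E=1$ in the free group.*

*Proof.* On $SL_2$, inversion is the restriction of a linear map. So the entries of $E(g_1(w),\dots,g_k(w))$ are linear in a tensor product of $|E|$ of the matrices $g_i(w)$. Adjoin a constant block $1$ to this product. We obtain a morphism $\pi$ into invertible matrices such that $E=1$ is a system of homogeneous linear equations on $\pi(w)$. These matrices lie in a vector space whose dimension $d$ depends only on $E$.

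For all nonterminals $X,Y$ with $X\Rightarrow^*xYy$, choose one such pair $x,y$, and add the *shortcut* rule $X\to xYy$. We can give $x$ and $y$ by straight-line programs of polynomial size: use a simple path from $X$ to $Y$, and one fixed derivation for each other nonterminal. The language does not change.

Suppose that some word $w$ violates the equation. Choose it with a derivation tree that has as few nodes as possible in the extended grammar. We claim that this tree has height less than $2d$.

Otherwise it contains $d$ consecutive nested contexts, each with at least two nodes. They give a factorization
$$w=x\,x_d\cdots x_1\,z\,y_1\cdots y_d\,y .$$
Let $A_i$ be the invertible linear map $M\mapsto\pi(x_i)M\pi(y_i)$. Let $B_i$ be the corresponding map for the shortcut that can replace the $i$th context. Let $V_0$ be the span of $\pi(z)$, and put $V_i=A_iV_{i-1}+B_iV_{i-1}$.

The dimensions of $V_0,\dots,V_d$ are nondecreasing and lie between $1$ and $d$. Two consecutive ones are therefore equal, and so $V_i=B_iV_{i-1}$ for some $i$. It follows that $\pi(w)$ is a linear combination of matrices $\pi(w')$, where $w'$ arises by replacing the $i$th context, and possibly others, by shortcuts. Each $w'$ has a smaller derivation tree and satisfies the equations. Hence $w$ does too, a contradiction.

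Since $d$ is a constant, there are polynomially many derivation trees of height less than $2d$. For each of them we form a straight-line program for $E(g_1(w),\dots,g_k(w))$ and apply [16]. ∎

### 6.2 The Tests

A *loop factorization* for a grammar with start symbol $S$ is a tuple $(x,x',z,y',y)$ such that, for some $Y$,
$$S\Rightarrow^*xYy,\qquad Y\Rightarrow^*x'Yy',\qquad Y\Rightarrow^*z.$$
Write the five words over five disjoint copies of the alphabet. Their concatenations then form a context-free language, with a grammar computable in polynomial time. So Lemma 13 applies to equations that range over all loop factorizations.

**Lemma 14.** *For a context-free set $U$ of pairs and context-free languages $L,L'$, the following are decidable in polynomial time:*
1. *whether $|s|-|s'|$ is bounded above for $(s,s')\in U$;*
2. *whether $\{s^{-1}s'\mid(s,s')\in U\}$ is finite;*
3. *whether $L$ is thin;*
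4. *for infinite thin $L,L'$, whether $s\,\mathrm{ray}(L)=s'\,\mathrm{ray}(L')$ for all $(s,s')\in U$.*

*Proof.* (1) Give a word $w$ the weight $|g_1(w)|-|g_2(w)|$. Let the grammar have $n$ nonterminals. For $i\le n+1$ and each nonterminal, compute the greatest weight of a derivation tree with at most $i$ levels. These numbers have polynomially many bits. If rounds $n$ and $n+1$ agree, the weights are bounded. Conversely, if they are bounded, then no loop has positive weight. Deleting loops then shows that the two rounds agree.

(2) Put $\delta(w)=g_1(w)^{-1}g_2(w)$. We claim that the set is finite if and only if $\delta(xz)=\delta(xx'zy')$ for every loop factorization. This is testable by Lemma 13.

If the equation always holds, then deleting a loop never changes $\delta$, so the set is finite. Conversely, let the set be finite. Then $\delta(xx'^nzy'^n)$ takes some value for infinitely many $n$. Each entry of its matrix has the form $\sum_ip_i(n)\theta_i^n$, for all $n\ge0$, with real polynomials $p_i$ and positive reals $\theta_i$. A function of this form that takes one value infinitely often is constant. Now compare $n=0$ and $n=1$.

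(3) A loop factorization for $L$ yields the two *pumps* $(x,x')$ and $(xz,y')$. We claim that $L$ is thin if and only if all pumps $(t,p)$ with $p\neq\varepsilon$ give the same word $tp^\omega$. By (F2), this says that all elements $tpt^{-1}$ commute, which is testable by Lemma 13.

Let $L$ be thin and infinite, with ray $\xi$, and consider the words $xx'^nzy'^ny$. If $x'\ne\varepsilon$, then $\xi=xx'^\omega$. If $y'\ne\varepsilon$, then for each $i$ the word $xx'^nzy'^i$ is a prefix of $\xi$ for all large $n$. Since $x'=\varepsilon$ or $\xi=xx'^\omega$, the word $xzy'^i$ is a prefix of $\xi$ too. So all pumps with $p\ne\varepsilon$ give $\xi$. A finite language has no such pumps.

Conversely, let all such pumps give $\xi$. Suppose that $\mathrm{diff}(w,\xi)$ is long for some $w\in L$. Ogden's lemma gives a loop factorization of $w$ in which $x'$ or $y'$ contains a position of this suffix. But $xx'$ is a prefix of $\xi$ if $x'\ne\varepsilon$. And $xx'zy'$ is a prefix of $\xi$ if $y'\neq\varepsilon$, because $(xx'zy',y')$ is also a pump. Both cases are contradictory, so $L$ is thin.

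(4) By the proof of (3), the rays are given by the pumps. So we test that $(st)p(st)^{-1}$ and $(s't')p'(s't')^{-1}$ commute, for all $(s,s')\in U$, all pumps $(t,p)$ of $L$, and all pumps $(t',p')$ of $L'$. This is correct by (F2), and Lemma 13 applies. ∎

### 6.3 The First Main Result

**Theorem 15.** *It is decidable in polynomial time whether a given vpt is equivalent to a sequential vpt. The problem is P-complete. If the answer is positive, such a sequential vpt can be constructed.*

*Proof.* Reject if the vpt is not functional, and accept if its domain is empty. Otherwise determine the thick nonterminals by Lemma 14(3).

The sets $R(P)$, $H(P)$ and $J(P)$ are context-free, by a product construction of polynomial size. On the hedges in the factorization (1) of the common prefix, we pair rules with the same call and the same return. At a pending call, we pair rules with the same call. What follows the prefix is dropped, except that for $J(P)$ the second derivation is completed by the rules of $T$. One extra bit records whether the first derivation is thick at the current level.

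Finiteness of these sets and of their projections is the usual finiteness problem for grammars. So Lemma 14 tests (D1)–(D5) for all pairs $P$, and Theorem 12 gives the answer. If it is positive, a sequential vpt can be found by enumeration, since equivalence is decidable.

For hardness we reduce from emptiness of vpas, which is P-complete, like emptiness of context-free grammars. Given a vpa $A$, map $chrh'$ to $f_1(h')$ whenever $A$ accepts $h$ and $f_1(h')$ is defined. By Example 5 and Lemma 6, $f_1$ is not sequential. So this function is sequential exactly when $A$ accepts nothing. ∎

A vpt with look-ahead can be converted into a vpt of exponential size [14]. Hence it is decidable in exponential time whether it is equivalent to a sequential vpt without look-ahead.

## 7 Origins and Inversions

We turn to MSO definable functions from hedges to words. They are, effectively, the functions computed by copyless streaming tree-to-string transducers [1], and by single-use deterministic two-way vpts [6].

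We use the following presentation. A *tuple transducer* is an unambiguous bottom-up automaton on the binary tree of a hedge. Each state has an arity, and final states have arity $1$. A node in a state of arity $k$ evaluates to a $k$-tuple of words. A transition forms this tuple by concatenating fixed output letters and components of the children. Every component of a child is used exactly once, and the components of each child are used in their order.

Every MSO definable function has such a presentation, effectively. Indeed, it is computed by a finite-copying deterministic top-down tree-to-string transducer with regular look-ahead [7]. Take as the state of a node its look-ahead state, together with the left-to-right sequence of states that process the node.

**Convention.** In Sections 7 and 8, $M$ is a tuple transducer computing $f$. Each of its transitions writes at most $b$ letters, with $b\geq1$.

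The *origin* of an output letter is the node whose transition writes it. Output letters are thus identified by a node and a number up to $b$. Their values and their order are MSO definable in the input tree.

For a node $v$, let $\mathrm{sub}(v)$ be the set of nodes of its subtree. This subtree encodes a factor of the input, which is a hedge. Let $v_0$ be the highest node from which $v$ is reached by moving to right children, and put $\mathrm{elder}(v)=\mathrm{sub}(v_0)\setminus\mathrm{sub}(v)$. These nodes encode the hedge that precedes the factor of $v$ on the same level.

Let $N\geq1$. A position $t\in\{0,\dots,|y|\}$ between the letters of a word $y$ is a *break* if one of the following holds:

- fewer than $N$ letters lie on one of its sides;
- its *window*, formed by the $N$ letters on each side, has no period $\le N$.

The factors between consecutive breaks are the *blocks* of $y$.

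**Lemma 16.** *Every block has a period $\le N$.*

*Proof.* The windows of two adjacent positions that are not breaks overlap in $2N-1$ letters. By the theorem of Fine and Wilf, they have the same least period. A block of length at least two is covered by the windows of its inner positions, so it has this period. ∎

**Definition 17.** An *$(N,K)$-inversion* is an input in the domain of $f$, with a node $v$, such that one of the following holds in the output.

- (I1) There are breaks $t<t'$ with at least $K$ letters from $\mathrm{sub}(v)$ before $t$, at least $K$ letters from outside $\mathrm{sub}(v)$ between $t$ and $t'$, and at least $K$ letters from $\mathrm{sub}(v)$ after $t'$.
- (I2) There is a break $t$ with at least $K$ letters from $\mathrm{sub}(v)$ before it, and at least $K$ letters from $\mathrm{elder}(v)$ after it.

The numbers in the next lemma play the role of the difference bound of [9].

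**Lemma 18.** *One can compute $N$ and $K>b$ from $M$ such that, if $f$ is computed by a vpt, then $M$ has no $(N,K)$-inversion.*

*Proof.* We choose a finite supply of loops, insert them into an inversion, and compare the resulting outputs.

*Colored loops.* Allow the transitions of $M$ to color the letters they write with $1,\dots,5$. Let the states also record the set of colors in each component. Keep only the transitions under which the colors in each component are nondecreasing. The accepting runs of this colored transducer are those of $M$, together with a nondecreasing coloring of the output.

A *loop* is a nonempty context with a colored run that has the same state at its hole and its root. It is *horizontal* if its hole is reached by right children only. Its *type* consists of its state, the set of colors it writes, and whether it is horizontal.

A loop sends each component at the hole into a component at the root. This defines a nondecreasing map $\varphi$ on component indices. For every type that occurs, compute one loop of that type, and replace it by a power for which $\varphi$ is idempotent. This preserves the type. Let $N\ge1$ bound the number of letters written by these *chosen* loops.

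We need two observations. First, a loop that writes no letter of some color does not change the letters of that color in any component. Indeed, $\varphi$ maps the set of components containing that color onto itself. Being nondecreasing, it fixes each of them.

Second, suppose that one application of a chosen loop gives the tuple $(w_i)_i$. Then $n+1$ applications give $(l_i^n\,w_i\,r_i^n)_i$, for words $l_i,r_i$ that together consist of the letters written by the loop. This is because a component outside the image of $\varphi$ is a constant word. A component in the image is formed from its own previous value, constant components, and written letters.

*Inserting loops.* Consider an $(N,K)$-inversion, with $K>2N$. In case (I1), color the two windows $2$ and $4$, and the three remaining factors $1,3,5$. In case (I2), color the window $2$, and the two remaining factors $1,3$. For each odd color $i$ in use, Definition 17 names a set $G$ of nodes. At least $(K-2N)/b$ nodes of $G$ write color $i$. Mark these nodes.

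Descend from the root, always to a child whose subtree has at least as many marked nodes as the other. Call a node on this path *productive* if it is marked or its subtree off the path contains a marked node. There are at least $\log_2((K-2N)/b)$ productive nodes.

Call a path node *blocked* if it, or a node of its subtree off the path, is $v$ or the origin of a letter of color $2$ or $4$. At most $4N+1$ path nodes are blocked. So we can compute $K$ large enough that two productive nodes have the same colored state, with no blocked node on the path from one to the other, inclusive.

The context between them is a loop that writes color $i$, but neither $2$ nor $4$. It is connected, avoids $v$, and contains a marked node. If $G=\mathrm{elder}(v)$, it also lies in $\mathrm{sub}(v_0)$, as all productive nodes do. In every case it therefore lies within $G$.

Directly above the hole of this loop, insert copies of the chosen loop of the same type. Insert $n+1$ copies if $G=\mathrm{sub}(v)$, and $m+1$ copies otherwise. Doing this for each odd color gives inputs $x_mh_ny_m$ in the domain of $f$, where the hedge $h_n$ is the new factor of $v$.

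In case (I2), $y_m$ does not depend on $m$. Indeed, either the insertion is inside the left subtree of a node on the path from $v_0$ to $v$, or the loop is horizontal. Both kinds of insertion add letters only to the left of $h_n$.

By the two observations,
$$f(x_mh_ny_m)=z_0\,p_1^{e_1}z_1\cdots p_k^{e_k}z_k ,$$
where the words $z_i,p_i$ are fixed, $1\le|p_i|\le N$, and each $e_i$ is $m$ or $n$. Each colored window is unchanged and lies within some $z_i$. There is a power with exponent $n$ in color $1$, and one with exponent $m$ in color $3$. In case (I1) there is also one with exponent $n$ in color $5$.

*Locating the breaks.* Let $m,n\ge2N$. A position of $p_i^{e_i}$ at distance at least $N$ from both its ends is not a break. Every other position has a fixed offset from one of the $z_i$, and whether it is a break does not depend on $m,n$. So the breaks are, in order,
$$a_j+mA_j+nB_j\qquad(j=1,\dots,s),$$
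with constants $s,a_j,A_j,B_j$. Here $A_j$ is the total length of the words $p_i$ with exponent $m$ that precede the corresponding $z_i$. The number $B_j$ is defined in the same way for exponent $n$. Let $A$ and $B$ be these totals for the whole word.

In case (I1), the two colored windows give indices $j<j'$ with
$$0<B_j\le B_{j'}<B\quad\text{and}\quad A_j<A_{j'}. \tag{5}$$
In case (I2), the colored window gives an index $j$ with
$$0<B_j\quad\text{and}\quad A_j<A. \tag{6}$$

*Comparing with a vpt.* Suppose that a vpt computes $f$, and fix an accepting computation on each $x_mh_ny_m$. Record its states before and after $h_n$. In case (I2), also record its output after $h_n$. There are finitely many possible records.

By the pigeonhole principle, there are $m<m'$, both at least $2N$, whose records agree for infinitely many $n$. The two subcomputations on $h_n$ can then be exchanged, so they write the same word $w_n$. For these two values $m,m'$, there are only finitely many possible outputs before and after $h_n$. Hence, for fixed words $\alpha,\beta,\alpha',\beta'$ and infinitely many $n$,
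$$f(x_mh_ny_m)=\alpha w_n\beta,\qquad f(x_{m'}h_ny_{m'})=\alpha'w_n\beta'.$$
In case (I2), $\beta=\beta'$.

Put $d=|\alpha'|-|\alpha|$. The breaks with $0<B_j<B$ are exactly those whose distances from both ends grow with $n$. For large $n$, their windows lie inside $w_n$. So translation by $d$ is an order-preserving bijection between these breaks of the first output and those of the second. It must preserve the index $j$. Therefore $(m'-m)A_j=d$ whenever $0<B_j<B$. This contradicts (5).

In case (I2), the common suffix $w_n\beta$ gives the same equation whenever $B_j>0$. Comparing total lengths gives $d=(m'-m)A$. This contradicts (6). ∎

## 8 Routing the Output

We now prove the converse of Lemma 18. Each output letter is moved to a new place in the input tree, so that the blocks appear in the correct order. The order inside a block need not be respected, since a block is determined by its length and its period word.

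**Lemma 19.** *If $K>b$ and $M$ has no $(N,K)$-inversion, then a vpt for $f$ can be constructed.*

*Proof.* The empty input is handled by a final output. Fix a nonempty input in the domain. The *key* of an output letter is the number of its block.

*Intervals.* A non-root node $v$ is *heavy* if at least $2K$ letters originate in $\mathrm{sub}(v)$. Let $\mathrm{lo}(v)$ be the key of the $K$th of these letters, and $\mathrm{hi}(v)$ the key of the $K$th from the end. The root is heavy by definition, with $\mathrm{lo}=-\infty$ and $\mathrm{hi}=\infty$. No leaf is heavy.

The parent of a heavy node is heavy, and its interval $[\mathrm{lo},\mathrm{hi}]$ contains that of the child. If a node has a heavy left child $v'$ and a heavy right child $v''$, then $\mathrm{hi}(v')\le\mathrm{lo}(v'')$. Otherwise (I2) would hold at $v''$, because $\mathrm{sub}(v')\subseteq\mathrm{elder}(v'')$.

*Routes.* A letter with key $k$ moves up from its origin until it is at a heavy node $v$ with $\mathrm{lo}(v)\le k\le\mathrm{hi}(v)$. Then it moves down as long as there is a heavy child $v'$ with $\mathrm{lo}(v')<k<\mathrm{hi}(v')$.

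Fewer than $2K$ letters move up along any edge, by the definition of the intervals. A letter that moves down into $v'$ originates outside $\mathrm{sub}(v')$. Fewer than $K$ letters do so. Otherwise (I1) would hold at $v'$, with the break at the end of block $\mathrm{lo}(v')$ and the break at the start of block $\mathrm{hi}(v')$. In particular, at most $b+5K$ letters stop at any node.

A letter with key $k$ that stops at $v$, with children $v',v''$, is placed by the first applicable rule:

1. If $v''$ is heavy and $k>\mathrm{lo}(v'')$, it is placed *after* the right subtree. In this case $k\ge\mathrm{hi}(v'')$.
2. If $v'$ is heavy and $k>\mathrm{lo}(v')$, it is placed on the return of $v$. In this case $k\ge\mathrm{hi}(v')$.
3. Otherwise it is placed on the call of $v$.

Letters that stop in the subtree of a heavy node have keys in its interval, and no letter stops at a node that is not heavy. Sort the letters at each place by key. By induction, the keys are then nondecreasing in the order: call, left subtree, return, right subtree, after.

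*The end of a hedge.* Let $v_1,v_2,\dots$ be a maximal path of right children. All its "after" places coincide in the input with the leaf that ends the path. We show that together they hold fewer than $8K$ letters.

The indices $i$ for which $v_{i+1}$ is heavy form two consecutive ranges, each possibly empty. In the first, $\mathrm{lo}(v_{i+1})<\mathrm{hi}(v_{i+1})$. In the second, all these intervals are the same single point. Let $j$ be the last index of either range, and let a letter with key $k$ be placed by rule 1 at some $v_i$ of that range. In the first range,
$$k\ge\mathrm{hi}(v_{i+1})\ge\mathrm{hi}(v_{j+1})>\mathrm{lo}(v_{j+1}).$$
In the second, $k>\mathrm{lo}(v_{i+1})=\mathrm{lo}(v_{j+1})$.

Since (I2) fails at $v_{j+1}$, fewer than $K$ of these letters originate in $\mathrm{elder}(v_{j+1})$. The others have moved up out of $v_{j+1}$ or down into $v_1$, so there are fewer than $3K$ of them. This proves the bound. We move all these letters on to the leaf, keeping their order.

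*The transducer.* Every output letter now lies on a call, a return, or a leaf, and the keys are nondecreasing in input order. Join each origin to its destination by a simple path. Each node lies on a number of these paths that is bounded in terms of $K$ and $b$.

The paths can therefore be divided into a bounded number of families of node-disjoint paths. To see this, assign them greedily in order of the depth of their highest node. Every earlier path that meets the current one contains that node. So the assignment of letters to destinations is described by a bounded number of sets of nodes. For each family, these sets give the edges and the endpoints, with the number of the letter at each end.

Now label the calls, returns and leaves of an input with output words of bounded length. Consider the MSO sentence stating that the input is in the domain of $f$, and that there are sets as above which describe a bijection between the positions of the output and the positions of the labels, such that:

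- the keys are nondecreasing along the labels;
- for each block, the block and the word formed by its assigned label positions have a common period $p\le N$ and the same first $p$ letters.

This is expressible because the order and values of output letters, and hence the breaks, are MSO definable. If the sentence holds, the concatenation of the labels is the output, since the two words compared for a block have equal length. By the construction above and Lemma 16, every nonempty input in the domain has a labeling that satisfies the sentence.

The required vpt guesses a labeling, checks the sentence with a vpa, and writes the labels. The label of a leaf is written with the next return, or as the final output. ∎

We can now state the second main result.

**Theorem 20.** *For a given MSO definable function from hedges to words, it is decidable whether it is computed by a vpt, and whether it is computed by a sequential vpt. In each case such a transducer can be constructed if it exists.*

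*Proof.* Construct $M$, and compute $N$ and $K$ by Lemma 18. For these fixed numbers, the existence of an inversion is the satisfiability of an MSO sentence on finite trees, which is decidable. If there is an inversion, then no vpt computes the function. Otherwise Lemma 19 gives a vpt, to which we apply Theorem 15. ∎

The *serialization* of a tree is the hedge obtained by writing a call and a return, carrying the node label, around the children of each node.

**Corollary 21.** *It is decidable whether the translation of a total deterministic macro tree transducer, viewed on serializations, is computed by a vpt. The same holds for sequential vpts.*

*Proof.* The output of a vpt has length linear in the length of its input. By [8], it is decidable whether a total deterministic macro tree transducer has linear size increase, and if it has, an equivalent MSO transducer can be constructed. Serialization and its inverse are MSO transductions, and MSO transductions are closed under composition. So Theorem 20 applies. ∎

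## 9 Conclusion

We have shown that sequentiality of visibly pushdown transducers is decidable in polynomial time. We have also shown that it is decidable whether an MSO transduction or a macro tree transducer can be replaced by a vpt, or by a sequential one. As in [11], inputs are assumed to be well nested.

Several questions about efficiency remain. The polynomial in Lemma 13 has a very large degree, and a direct test of (D3)–(D5) would be preferable. The polynomial bound concerns only the decision; we have not determined the size of a smallest equivalent sequential vpt. Nor have we determined the complexity of Theorem 20 when the function is given by a tuple transducer or a two-way vpt.
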